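# A short proof of the smooth stable manifold theorem for parabolic SPDEs with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Neamţu and Zeng proved that parabolic equations driven by nonlinear multiplicative fractional noise with Hurst index $H>1/2$ have $C^k$ local stable manifolds. We give a short, self-contained proof under weaker hypotheses. On a suitable space of exponentially decaying paths, the untruncated continuous-time Lyapunov–Perron operator is a $C^k$ map whose derivative vanishes at the origin. The theorem then follows from the contraction principle and the implicit function theorem.

## 1. Introduction

We consider the equation
$$du=(Au+F(u))\,dt+G(u)\,d\omega \tag{1}$$
in a separable Hilbert space $\mathcal B$. Here $A$ generates a hyperbolic analytic semigroup, $F$ and $G$ vanish at $0$ together with their first derivatives, and $\omega$ is a $\mathcal B$-valued fractional Brownian motion with trace-class covariance and Hurst index $H>1/2$.

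**Known results.** Garrido-Atienza, Lu and Schmalfuß [2] constructed local unstable manifolds for (1). The stable case, known as the Lu–Schmalfuß conjecture, was settled by Lin, Neamţu and Zeng [6], who also proved $C^k$ smoothness. They estimate fractional derivatives in a scale of interpolation spaces, truncate $F$ and $G$ by a random cut-off on path space, and solve a discretized Lyapunov–Perron equation. Separate arguments then remove the cut-off, recover invariance in continuous time, and construct the derivatives by induction.

A second approach uses the multiplicative ergodic theorem together with integrable bounds for the linearized equation. Ghani Varzaneh and Riedel [4] carry it out for finite-dimensional rough noise, and Ghani Varzaneh [3] for singular SPDEs. These works allow rougher noise and random stationary points, which we do not treat. For the $C^k$ theorem for (1), the only earlier proof I know is that of [6].

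**What is new.** Our proof has no cut-off, no discretized operator, no interpolation spaces, no ergodic theory and no separate construction of the derivatives of the manifold. It rests on two observations.

1. We measure time increments in $L^2$ instead of uniformly. The singularity of the semigroup at $t=0$, which leads [6] to interpolation spaces, is then harmless. One identity, (7) below, constructs and bounds the stochastic convolution on the whole half-line.
2. If $u$ decays like $e^{-\kappa t}$, then $G(u)$ decays like $e^{-2\kappa t}$. The spare factor absorbs the growth of the noise. It also gives an explicit radius for which invariance is immediate.

The resulting theorem is stronger than that of [6]. We do not assume that $G$ or its derivatives are Lipschitz in a negative-order norm, or that higher derivatives of $F$ and $G$ vanish at $0$. There is no gap condition linking the decay rate to $k$. We also prove global well-posedness, so no result of [6] is used.

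**Sources of the ideas.** Applying the implicit function theorem on a space of orbits is Irwin's method [5]. Absorbing subexponential growth into a superlinear term is familiar from Pesin theory; see [9]. We use the forward integral of Russo and Vallois [10], whose relation to fractional integration was studied by Zähle [11]. Norms with integrated increments were used for (1) in [7], and Besov convolution estimates for Volterra equations in [8].

## 2. The theorem

We assume the following, for some integer $k\ge1$.

**(H1)** $A$ generates an analytic $C_0$-semigroup $S$. There are complementary bounded projections $\pi^\pm$ commuting with $S$, with ranges $\mathcal B^\pm$. On $\mathcal B^+$ the semigroup extends to a group, and for some $\mu,\nu>0$,
$$|S(t)\pi^-|\le Ce^{-\mu t},\qquad |S(-t)\pi^+|\le Ce^{-\nu t}\qquad(t\ge0).$$

**(H2)** $F\in C^k(\mathcal B;\mathcal B)$ and $G\in C^{k+1}(\mathcal B;\mathcal L(\mathcal B))$. The derivatives $DF$, $DG$, $D^2G$ are bounded, and $F$, $DF$, $G$, $DG$ vanish at $0$.

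Here $|\cdot|$ denotes the norm of a vector or an operator. Fix exponents
$$\tfrac12<\eta<H,\qquad 1-\eta<\alpha<\tfrac12,\qquad 0<\kappa<\mu .$$
Write $\Delta_hf(t)=f(t+h)-f(t)$ and $\theta_s\omega=\omega(s+\cdot)-\omega(s)$. Constants $C$ depend only on $A,F,G$ and the fixed exponents. Constants $C_\omega$ may also depend on $\omega$.

**The noise.** Let $\Omega$ be the set of paths $\omega:\mathbb R\to\mathcal B$ with $\omega(0)=0$ and
$$|\Delta_h\omega(t)|\le C_\omega(1+|t|)^2h^\eta\qquad(t\in\mathbb R,\ 0<h\le1).$$
This set is Borel and $\theta$-invariant. It also has full measure. Indeed, by Kolmogorov's criterion and stationarity of increments, the $\eta$-Hölder seminorms $Z_n$ of $\omega$ on $[n,n+2]$ have a common finite mean, so $\sum_{n\in\mathbb Z}(1+|n|)^{-2}Z_n<\infty$ almost surely. Put
$$N(\omega)=1+\sup_{t\ge0,\ 0<h\le1}e^{-\kappa t}h^{-\eta}|\Delta_h\omega(t)| .$$
Directly from the definitions,
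$$N(\theta_s\omega)\le e^{\kappa s}N(\omega)\quad(s\ge0),\qquad N(\theta_s\omega)\le C_\omega(1+|s|)^2\quad(s\in\mathbb R). \tag{2}$$

**The path space.** For a function $f$ from $\mathbb R$ to a Banach space, let $|f|_{p,\kappa}$ be the $L^p(\mathbb R)$ norm of $e^{\kappa t}f(t)$, with the true supremum when $p=\infty$. Let $L^2_\kappa$ be the space with norm $|\cdot|_{2,\kappa}$, and set
$$\|f\|_\kappa=|f|_{\infty,\kappa}+|f|_{2,\kappa}+\sup_{0<h\le1}h^{-\alpha}|\Delta_hf|_{2,\kappa}. \tag{3}$$
For $I=[0,T]$ or $I=[0,\infty)$, let $X_\kappa(I)$ consist of the functions that are continuous on $I$, vanish outside $I$, and have finite norm (3). It is a Banach space by Fatou's lemma. The target space will be clear from context.

**Solutions.** Let $\dot\omega_\delta=\delta^{-1}\Delta_\delta\omega$, where $\delta$ always runs through $1,\frac12,\frac14,\dots$. A *solution on $[0,T]$* is a path $u\in X_\kappa([0,T])$ such that, for $0\le t\le T$,
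$$u(t)=S(t)u(0)+\lim_{\delta\to0}\int_0^tS(t-s)\big[F(u(s))+G(u(s))\dot\omega_\delta(s)\big]\,ds . \tag{4}$$
A *global solution* is a path that restricts to a solution on every $[0,T]$. These notions do not depend on $\kappa$. Section 5 checks that solutions in the sense of [6] are solutions in this sense.

**Theorem.** *Assume (H1) and (H2). For all $\omega\in\Omega$ and $x\in\mathcal B$ there is a unique global solution $\varphi(\cdot,\omega,x)$ starting at $x$, and $\varphi$ is a random dynamical system.*

*There are constants $r_0>0$ and $\Lambda\ge1$ with the following property. Put $r(\omega)=r_0/N(\omega)$. For each $\omega\in\Omega$ there is a $\Lambda$-Lipschitz $C^k$ map*
$$m(\omega,\cdot):\{\xi\in\mathcal B^-:|\xi|<2r(\omega)\}\to\mathcal B^+,\qquad m(\omega,0)=0,\quad D_\xi m(\omega,0)=0,$$
*such that $M(\omega)=\{\xi+m(\omega,\xi):|\xi|\le r(\omega)\}$ satisfies:*

- **(i)** *$M$ is a closed random set, and $r$ is tempered.*
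- **(ii)** *If $x\in M(\omega)$, then $|\varphi(t,\omega,x)|\le\Lambda e^{-\kappa t}|\pi^-x|$ for all $t\ge0$.*
- **(iii)** *If $x\in M(\omega)$ and $|\pi^-x|\le r(\omega)/\Lambda$, then $\varphi(t,\omega,x)\in M(\theta_t\omega)$ for all $t\ge0$.*
- **(iv)** *For each $\kappa'>\kappa$ there is $\rho=\rho(\omega,\kappa')>0$ such that $\sup_{t\ge0}e^{\kappa't}|\varphi(t,\omega,x)|\le\rho$ implies $x\in M(\omega)$.*

## 3. Three lemmas

Let $J$ be an interval, $y$ an operator-valued function, and $g$ a Lipschitz map with $g(0)=0$. Then
$$\begin{aligned}
\|f(s+\cdot)\|_\kappa&=e^{-\kappa s}\|f\|_\kappa, &\qquad \|g(f)\|_\kappa&\le \operatorname{Lip}(g)\|f\|_\kappa,\\
\|1_Jf\|_\kappa&\le3\|f\|_\kappa, & \|yf\|_{2\kappa}&\le\|y\|_\kappa\|f\|_\kappa .
\end{aligned} \tag{5}$$
The first two statements are clear. For the third, the set of $t$ for which exactly one of $t,t+h$ lies in $J$ has measure at most $2h$, and $h^{1/2}\le h^\alpha$. The fourth follows from the product rule
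$$\Delta_h(yf)=y\,\Delta_hf+(\Delta_hy)\,f(\cdot+h).$$

Define the Green function and the truncated semigroup by
$$\Gamma(t)=\begin{cases}S(t)\pi^-,&t\ge0,\\-S(t)\pi^+,&t<0,\end{cases}\qquad\qquad S_T=1_{[0,T]}S\quad(0<T\le1).$$
Fix $q\in(0,\frac12-\alpha)$. We treat two cases together:
$$(K,I,b)=(\Gamma,[0,\infty),1)\qquad\text{or}\qquad(K,I,b)=(S_T,[0,T],T^q).$$
The first gives the manifold and the second gives well-posedness. Write $X_\kappa=X_\kappa(I)$. All constants are independent of $T$.

**Lemma 1 (the kernel).** *Let $x\in\mathcal B$ and $f\in L^2_\kappa$. Then $K*f$ is continuous, and for a constant $c\ge1$,*
$$\|K(\cdot)x\|_\kappa\le c|x|,\qquad \|K*f\|_\kappa\le Cb\,|f|_{2,\kappa},\qquad \|K*\Delta_\delta f\|_\kappa\le Cb\,\delta^\alpha|f|_{2,\kappa}.$$

*Proof.* We drop $\kappa$ from $|\cdot|_{p,\kappa}$. By (H1), $|K|_1+|K|_\infty\le C$. Analyticity gives $|S'(t)|\le C/t$ on $(0,1]$, and $\Gamma'(t)=S'(1)\Gamma(t-1)$ for $t\notin[0,1]$.

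Let $0<h\le1$. The $t$ for which $[t,t+h]$ meets $[0,h]$ or a jump of $K$ form a set of measure at most $3h$. For all other $t$ we have $\Delta_hK(t)=\int_t^{t+h}K'(s)\,ds$. Hence
$$|\Delta_hK|_1\le Ch+h\int_{\mathbb R\setminus[0,h]}e^{\kappa s}|K'(s)|\,ds\le Ch\log(e/h).$$
For $K=S_T$ we also have $|K|_1+|\Delta_hK|_1\le CT$, and we take the geometric mean of the two bounds with weights $1-2q$ and $2q$. Since $2\alpha<1-2q$, in both cases
$$|K|_1\le Cb^2,\qquad |\Delta_hK|_1\le Cb^2h^{2\alpha}. \tag{6}$$

Any kernel $P$ satisfies $|P|_2^2\le|P|_1|P|_\infty$ and $|\Delta_hP|_p\le2|P|_p$. Thus (6) gives
$$|K|_2\le Cb,\qquad|\Delta_hK|_2\le Cb\,h^\alpha,\qquad|\Delta_h\Delta_\delta K|_1\le Cb^2\min(h,\delta)^{2\alpha}\le Cb\,h^\alpha\delta^\alpha .$$
This proves the bound on $K(\cdot)x$.

Multiplication by $e^{\kappa t}$ distributes over convolution, so Young's convolution inequality yields
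$$\|P*f\|_\kappa\le\Big(|P|_2+|P|_1+\sup_{0<h\le1}h^{-\alpha}|\Delta_hP|_1\Big)|f|_2 .$$
Apply this with $P=K$ and $P=\Delta_\delta K$, noting that $K*\Delta_\delta f=(\Delta_\delta K)*f$. Finally, a convolution of two $L^2$ functions is continuous. ∎

**Lemma 2 (the noise).** *Let $y\in X_{2\kappa}$ take values in $\mathcal L(\mathcal B)$. As $\delta\to0$, the functions $K*(y\dot\omega_\delta)$ converge in $\|\cdot\|_\kappa$ to a continuous function $K*(y\dot\omega)$, and*
$$\|K*(y\dot\omega)\|_\kappa\le Cb\,N(\omega)\|y\|_{2\kappa}.$$

*Proof.* Since $2(\dot\omega_{2\delta}-\dot\omega_\delta)=\Delta_\delta\dot\omega_\delta$, the product rule gives
$$2y(\dot\omega_{2\delta}-\dot\omega_\delta)=\Delta_\delta(y\dot\omega_\delta)-(\Delta_\delta y)\,\dot\omega_\delta(\cdot+\delta). \tag{7}$$
For $t\ge0$ we have $|\dot\omega_\delta(t)|\le N(\omega)\delta^{\eta-1}e^{\kappa t}$, and $y(t)=0$ for $t<0$. Therefore
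$$|y\dot\omega_\delta|_{2,\kappa}\le N(\omega)\delta^{\eta-1}\|y\|_{2\kappa},\qquad
|(\Delta_\delta y)\dot\omega_\delta(\cdot+\delta)|_{2,\kappa}\le e^\kappa N(\omega)\delta^{\alpha+\eta-1}\|y\|_{2\kappa}.$$
By Lemma 1 and (7), it follows that $\|K*(y\dot\omega_1)\|_\kappa\le Cb\,N(\omega)\|y\|_{2\kappa}$ and
$$\|K*(y\dot\omega_{2\delta})-K*(y\dot\omega_\delta)\|_\kappa\le Cb\,N(\omega)\,\delta^{\alpha+\eta-1}\|y\|_{2\kappa}.$$
Since $\alpha+\eta>1$, these bounds are summable over dyadic $\delta$. ∎

**Lemma 3 (composition).** *The maps*
$$X_\kappa\to L^2_\kappa,\quad u\mapsto F(u),\qquad\qquad X_\kappa\to X_{2\kappa},\quad u\mapsto G(u)$$
*are $C^k$. Their derivatives at $u$ are $v\mapsto DF(u)v$ and $v\mapsto DG(u)v$.*

*Proof.* A path $u\in X_\kappa$ tends to $0$ at infinity, so all segments joining two of its values lie in a compact set $Q$. Any continuous map $\psi$ between Banach spaces is bounded on $Q$, and
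$$\sup\{|\psi(z')-\psi(z)|:z\in Q,\ |z'-z|\le\epsilon\}\to0\qquad(\epsilon\to0). \tag{$*$}$$
We also use the pointwise formula, valid for any $C^1$ map $g$,
$$g(u+v)-g(u)=\int_0^1Dg(u+\lambda v)v\,d\lambda . \tag{$**$}$$

*The map $F$.* For $1\le j\le k$, a bounded continuous family $B(t)$, $t\in I$, of $j$-linear maps acts from $(X_\kappa)^j$ to $L^2_\kappa$ with norm at most $\sup_t|B(t)|$. By $(*)$, the multilinear map given by $B(t)=D^jF(u(t))$ therefore depends continuously on $u$. By $(**)$ with $g=D^{j-1}F$, it is the derivative of the preceding one.

*The map $G$.* We prove the following by induction on $j\ge0$, for maps between arbitrary Banach spaces.

> If $g\in C^{j+1}$ and $g(0)=0$, then $u\mapsto g(u)$ is $C^j$ from $X_\kappa$ to $X_\kappa$. If also $j\ge1$ and $Dg(0)=0$, it is $C^j$ from $X_\kappa$ to $X_{2\kappa}$, with derivative $v\mapsto Dg(u)v$.

For $j=0$, write
$$g(u(t))-g(u(s))=B_u(s,t)\big(u(t)-u(s)\big),$$
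where $B_u(s,t)$ is the average of $Dg$ over the segment from $u(s)$ to $u(t)$. This formula expresses the increments of $g(u)$ and, on taking $s<0$, also its values. Hence $g(u)\in X_\kappa$, and
$$\|g(v)-g(u)\|_\kappa\le\sup|B_v|\;\|v-u\|_\kappa+\sup|B_v-B_u|\;\|u\|_\kappa .$$
By $(*)$, this tends to $0$ as $v\to u$.

Now let $j\ge1$, and suppose first that $Dg(0)=0$. By induction, $u\mapsto Dg(u)$ is $C^{j-1}$ from $X_\kappa$ to $X_\kappa$. By the product bound in (5), it is then $C^{j-1}$ as a map into $\mathcal L(X_\kappa,X_{2\kappa})$. So the integral in $(**)$ converges in $X_{2\kappa}$. Taking $u=0$ there shows that $g$ maps $X_\kappa$ into $X_{2\kappa}$, and general $u$ shows that it is $C^j$ with the stated derivative.

For general $g$, apply this to $g-Dg(0)$ and use the continuous inclusion $X_{2\kappa}\subset X_\kappa$. ∎

We can now define the operator on which the proof rests:
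$$\Phi(u)=1_I\big[K*F(u)+K*(G(u)\dot\omega)\big].$$
By the three lemmas, $\Phi:X_\kappa\to X_\kappa$ is $C^k$, and $\Phi(0)=0$. By (5), $\|DG(u)v\|_{2\kappa}\le C\|u\|_\kappa\|v\|_\kappa$. Hence
$$\|D\Phi(u)\|\le C_1b\Big(\sup_{|z|\le\|u\|_\kappa}|DF(z)|+N(\omega)\|u\|_\kappa\Big). \tag{8}$$
If $u(t)$ is jointly measurable in $t$, $\omega$ and a parameter, then so is $\Phi(u)(t)$, being a pointwise limit of integrals. The fixed points obtained below by Picard iteration are therefore jointly measurable.

## 4. Proof of the theorem

### Step 1. The random dynamical system

Splitting the integral in (4) and using (5) shows that solutions can be restarted and concatenated. Precisely, $u$ is a solution on $[0,s+T]$ if and only if it is a solution on $[0,s]$ and $u(s+\cdot)$ is a solution on $[0,T]$ for $\theta_s\omega$.

Take $K=S_T$. The solutions on $[0,T]$ starting at $x$ are the fixed points of $u\mapsto S_T(\cdot)x+\Phi(u)$. Let $R\ge2c|x|$. By (8), this map is a $\frac12$-contraction of the ball $\|u\|_\kappa\le R$ once $T^q(1+N(\omega)R)$ is small enough. This gives local existence.

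It also gives uniqueness. By (5), the restrictions to $[0,T]$ of two solutions starting at $x$ lie in a ball whose radius is independent of $T$. They therefore agree for a short time, and by restarting they agree wherever both are defined.

For global existence, note that $\|y\|_{2\kappa}\le e^\kappa\|y\|_\kappa$ for $y$ supported in $[0,1]$. Since $F$ and $G$ are Lipschitz, Lemmas 1 and 2 give $\|\Phi(u)\|_\kappa\le C_2T^qN(\omega)\|u\|_\kappa$, with $C_2\ge1$. So every solution on $[0,T]$ satisfies
$$\|u\|_\kappa\le2c|u(0)|\qquad\text{if }T\le\tau(\omega):=(2C_2N(\omega))^{-1/q}. \tag{9}$$
By (2), iterating (9) bounds a solution up to any time $n$, as long as it exists, in terms of $n$, $|x|$ and $N(\omega)$. Local existence can thus be repeated with a fixed step until time $n$.

That step can be chosen constant on each set $\{(\omega,x):|x|+N(\omega)\le j\}$, so $\varphi$ is measurable. The cocycle property follows from restarting and uniqueness.

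### Step 2. The Lyapunov–Perron equation

From now on $K=\Gamma$ and $I=[0,\infty)$. Let $\xi\in\mathcal B^-$. We claim that $u\in X_\kappa$ is a global solution with $\pi^-u(0)=\xi$ if and only if
$$u=\Gamma(\cdot)\xi+\Phi(u). \tag{10}$$

For $t\ge0$ and $s>0$,
$$\Gamma(t-s)=S(t)\Gamma(-s)+1_{\{s\le t\}}S(t-s).$$
Hence the limit in (4) equals $\Phi(u)(t)-S(t)\Phi(u)(0)$. Also $\Phi(u)(0)\in\mathcal B^+$, because $\Gamma(-s)$ has range in $\mathcal B^+$.

So $u$ is a global solution exactly when $w=u-\Phi(u)$ satisfies $w(t)=S(t)w(0)$ for $t\ge0$. In that case $\pi^+w(0)=S(-t)\pi^+w(t)\to0$ as $t\to\infty$, since $w$ is bounded. Thus $w(0)=\pi^-w(0)=\pi^-u(0)$, and the claim follows.

### Step 3. Existence, smoothness and decay

Choose $\varepsilon>0$ with $C_1\big(\sup_{|z|\le\varepsilon}|DF(z)|+\varepsilon\big)\le\frac12$. By (8), $\|D\Phi\|\le\frac12$ on the ball
$$\mathcal D_\omega=\{u\in X_\kappa:\|u\|_\kappa\le\varepsilon/N(\omega)\}.$$
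Put $r_0=\varepsilon/(4c)$, $p=1+|\pi^-|$ and $\Lambda=6cp$.

For $|\xi|<2r(\omega)$, the right side of (10) is a $\frac12$-contraction of $\mathcal D_\omega$. Its fixed point $u_\xi$ satisfies
$$u_0=0,\qquad\|u_\xi-u_{\xi'}\|_\kappa\le2c|\xi-\xi'| . \tag{11}$$
Since $\Phi$ is $C^k$ and $\mathrm{id}-D\Phi(u_\xi)$ is invertible, the implicit function theorem shows that $\xi\mapsto u_\xi\in X_\kappa$ is $C^k$. Define
$$m(\omega,\xi)=\Phi(u_\xi)(0)\in\mathcal B^+,\qquad\text{so that}\qquad u_\xi(0)=\xi+m(\omega,\xi).$$
The map $m(\omega,\cdot)$ is $C^k$ and $c$-Lipschitz. It vanishes at $0$ together with its derivative, because $\Phi$ does. Step 2 and (11) give (ii).

The set $M(\omega)$ is closed. If $(\xi_n)$ is dense in the unit ball of $\mathcal B^-$, the measurable points $r(\omega)\xi_n+m(\omega,r(\omega)\xi_n)$ are dense in $M(\omega)$. So $\omega\mapsto\operatorname{dist}(x,M(\omega))$ is measurable for each $x$. By (2), $|t|^{-1}\log r(\theta_t\omega)\to0$ as $t\to\pm\infty$. This proves (i).

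### Step 4. Invariance

We use the following criterion:
$$\text{if }v\text{ is a global solution for }\omega\text{ and }\|v\|_\kappa\le r(\omega)/p,\text{ then }v(0)\in M(\omega). \tag{12}$$
Indeed, such a $v$ lies in $\mathcal D_\omega$ and solves (10) with $\xi=\pi^-v(0)$, where $|\xi|\le r(\omega)$. Hence $v=u_\xi$.

Now let $|\xi|\le r(\omega)/\Lambda$ and $t\ge0$. The path $v=1_{[0,\infty)}\,u_\xi(t+\cdot)$ is a global solution for $\theta_t\omega$. By (5), (11) and (2),
$$\|v\|_\kappa\le6c\,e^{-\kappa t}|\xi|\le e^{-\kappa t}r(\omega)/p\le r(\theta_t\omega)/p .$$
By (12), $u_\xi(t)\in M(\theta_t\omega)$. This proves (iii).

### Step 5. Characterization

Let $u$ be a global solution with $|u(t)|\le\rho e^{-\kappa't}$. By (2), we can cut $[n,n+1)$ into at most $C_\omega(1+n)^{2/q}$ intervals $[s,s+T)$ with $T\le\tau(\theta_s\omega)$. On each of them, (5) and (9) give $\|1_{[s,s+T)}u\|_\kappa\le2c\,e^{\kappa s}|u(s)|$. Summing,
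$$\|u\|_\kappa\le C_\omega\,\rho\sum_{n\ge0}(1+n)^{2/q}e^{-(\kappa'-\kappa)n}.$$
For small $\rho$, (12) applies. This proves (iv). ∎

## 5. Recovering the theorem of Lin, Neamţu and Zeng

It remains to match our conventions with those of [6].

**Hypotheses.** The analyticity and exponential dichotomy in (H1) are part of the setting of [6, §2.3]. That paper assumes $F\in C^k_b$ and $G\in C^{k+1}_b$, with $G$ taking Hilbert–Schmidt values and both maps vanishing at $0$ to order $k$. This implies (H2).

**Solutions.** In [6] one fixes $\frac12<\beta<\beta'<H$; take $\eta=\beta'$. A solution there is a mild solution $u\in C([0,T];\mathcal B)$ that is $\beta$-Hölder in a weaker norm $|\cdot|_{-\beta}$. As $G$ is assumed Lipschitz for that norm, $y=G(u)$ is $\beta$-Hölder in the Hilbert–Schmidt norm.

The noise term in [6] is Zähle's integral of $Z(s)=S(t-s)y(s)$:
$$\int_0^tZ\,d\omega=(-1)^\sigma\int_0^tD^\sigma_{0+}Z(s)\;D^{1-\sigma}_{t-}\omega_{t-}(s)\,ds,\qquad1-\eta<\sigma<\beta .$$
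For a $C^1$ integrator $w$, this integral is the ordinary integral $\int_0^tZw'\,ds$, by fractional integration by parts ([11, Part I, §2]; see [1, §2.2] for Hilbert spaces).

Fix $\gamma\in(1-\sigma,\eta)$, and let constants now depend on $T$ and $y$. The defining formulas of the fractional derivatives give
$$|D^{1-\sigma}_{t-}w_{t-}(s)|\le C\|w\|_{C^\gamma[0,t]},\qquad
|D^\sigma_{0+}Z(s)|\le C\Big(\frac{|Z(s)|}{s^\sigma}+\int_0^s\frac{|Z(s)-Z(s')|}{(s-s')^{1+\sigma}}\,ds'\Big).$$
By analyticity, $|Z(s)-Z(s')|\le C(t-s)^{-\beta}(s-s')^\beta$ for $0\le s'<s<t$. Hence $|D^\sigma_{0+}Z(s)|\le C(s^{-\sigma}+(t-s)^{-\beta})$, which is integrable. So $\int_0^tZ\,dw$ is continuous in $w\in C^\gamma[0,t]$.

The $C^1$ paths $\omega_\delta(s)=\delta^{-1}\int_s^{s+\delta}\omega$ have derivative $\dot\omega_\delta$. They are bounded in $C^\eta[0,t]$ and converge uniformly to $\omega$, hence also in $C^\gamma[0,t]$. Therefore $\int_0^tZ\,d\omega=\lim_\delta\int_0^tZ\dot\omega_\delta\,ds$, and $u$ satisfies (4).

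Finally, $1_{[0,T]}y\in X_{2\kappa}([0,T])$ because $\alpha<\frac12<\beta$. For $T\le1$, Lemmas 1 and 2 then give $u\in X_\kappa([0,T])$. Longer intervals follow by restarting and concatenating. By uniqueness, the random dynamical system of [6] equals $\varphi$ on the invariant full-measure set $\Omega$.

**Conclusion.** In [6], a local stable manifold is a random Lipschitz graph over a neighbourhood of $0$ in $\mathcal B^-$ with two properties. Orbits starting on it near $0$ decay exponentially, and their exit time from the family $M(\theta_t\omega)$ tends to infinity as the initial value tends to $0$.

Parts (i)–(iii) give these properties, with a tempered radius and with infinite exit time for small initial values. The graph is $C^k$. This proves both the existence and the smoothness theorem of [6].

By (iv), any other graph over a neighbourhood of $0$ in $\mathcal B^-$ whose orbits satisfy $|\varphi(t,\omega,x)|\le Ce^{-\kappa't}|\pi^-x|$ for some $\kappa'>\kappa$ agrees with $M(\omega)$ near $0$. Taking $\kappa$ small, we see that the manifold constructed in [6] agrees with ours near the origin.
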